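\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\def\R{\mathbb{R}}
\def\Vb{\mathbb{V}}
\def\Neh{\mathcal{N}}

\title{A short proof of the Noris--Verzini criterion for natural constraints\footnote{\emph{AMS Subject Classification.} Primary 58E05; secondary 35A15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the points $x$ at which the gradient of a $C^2$ functional is orthogonal to a variable subspace $V_x$. Noris and Verzini gave conditions under which these points form a natural constraint whose Palais--Smale sequences are free ones. We derive their whole theorem from a single inequality, obtained by testing the differentials of the constraints on one explicit vector. The proof also gives an estimate of the free gradient in terms of the constrained one, and shows that one of the original assumptions, the boundedness of the gradient, is superfluous.
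\end{abstract}

\section{Introduction}

Let $J$ be a $C^2$ functional on a real Hilbert space $X$. Saddle points of $J$ can often be found by minimizing it over a suitable manifold $\Neh\subset X$. For this to work the restriction must create no spurious critical points, in which case $\Neh$ is called a \emph{natural constraint}. To take advantage of the compactness properties of $J$, one also wants it to create no spurious Palais--Smale sequences.

The notion goes back to Poincar\'e \cite{poincare} and to Birkhoff and Hestenes \cite{BH}; its history is told in \cite{NV}. In the usual examples $\nabla J(x)$ is required to be orthogonal to some subspace $V_x$. This is a fixed subspace for Berger and Schechter \cite{BS}, the line $\R x$ for the Nehari manifold \cite{nehari}, and the sum of the two for the manifold introduced by Pankov \cite{pankov1} (see also \cite{SW}). Noris and Verzini \cite{NV} found a common framework, in which $J''(x)$ is moreover allowed to take both signs on $V_x$, and used it to construct multi-bump solutions of Schr\"odinger systems. The purpose of this note is to give a simpler proof of their main theorem.

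We first recall the setting. Let $A\subset X$ be open, and let $V^+$, $V^-$ be trivial $C^1$-subbundles of $TA$ with isometric trivializations $\tau^\pm$. Thus we are given Hilbert spaces $\Vb^\pm$ and linear isometries
\[
\sigma_x^\pm:=(\tau_x^\pm)^{-1}:\Vb^\pm\to X,\qquad x\in A,
\]
with ranges $V_x^\pm$, which depend on $x$ in a $C^1$ way.\footnote{As usual for bundles, this refers to the operator norm \cite[Chapter III]{lang}. We use it only to know that the map $G$ and the sections $\xi_y$ of Section \ref{sec:proof} are $C^1$, exactly as in \cite{NV}.} We put
\[
V_x:=V_x^++V_x^-,\qquad
\Neh:=\left\{x\in A:\ \nabla J(x)\in V_x^\perp\right\}.
\]
A \emph{section} of $V$ is a map $\xi\in C^1(A,X)$ such that $\xi(x)\in V_x$ for all $x\in A$.

\begin{teo}\label{teo:main}
Suppose that there are constants $\delta,M>0$ such that, at each $x\in\Neh$,
\begin{itemize}
\item[(inv)] $\xi'(x)[v]\in V_x$ whenever $\xi$ is a section of $V$ and $v\in V_x$;
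\item[(coe)] $\pm J''(x)[v,v]\geq\delta\|v\|^2$ whenever $v\in V_x^\pm$;
\item[(bdd)] the bilinear maps $J''(x):X\times X\to\R$ and $\partial_x\sigma_x^\pm:\Vb^\pm\times X\to X$ have norm at most $M$.
\end{itemize}
Then $\Neh$ is a $C^1$-submanifold of $X$, and the constrained gradient $\nabla_{\Neh}J$ satisfies
\begin{equation}\label{eq:main}
\frac{\|\nabla J(x)\|}{1+\|\nabla J(x)\|}\leq\left(1+\frac{2M}{\delta}\right)\|\nabla_{\Neh}J(x)\|
\qquad\text{for every }x\in\Neh.
\end{equation}
In particular $\Neh$ is a natural constraint, and the Palais--Smale sequences of $J|_{\Neh}$ are Palais--Smale sequences of $J$.
\end{teo}

This contains \cite[Theorem 1.1]{NV}, where it is assumed in addition that $V_x^+\cap V_x^-=\{0\}$, that $V_x$ is proper, and that $J'$ is bounded on $\Neh$. In Section \ref{sec:examples} we show that, unlike the bound on $J'$, neither of the two bounds in (bdd) can be dropped.

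Let us compare the proof with the earlier ones. Write $\Neh$ as the zero set of a map $G$. Noris and Verzini prove, by the Lax--Milgram theorem, that the restriction of $G'(x)$ to $V_x$ is surjective, and they show that it is uniformly injective. They then treat critical points and Palais--Smale sequences in two separate propositions; in the second one the multipliers are estimated by duality through that restriction. For his manifold, on which $J''$ is definite along $V_x$, Pankov also inverts $G'(x)|_{V_x}$, and uses the inverse to bound the projection onto $V_x$ parallel to the tangent space (\cite[Section 4]{pankov1}, \cite[Proposition 6.2]{pankov2}).

Here this inversion is not needed, and no equation is solved in $V_x$. One test vector shows that
\[
\mathrm{dist}\left(G'(x)^*y,\,V_x^\perp\right)\geq\frac{\delta}{\sqrt2}\|y\|
\qquad\text{for every multiplier }y.
\]
Now $V_x^\perp$ contains both $0$ and $\nabla J(x)$. The first point gives the manifold structure. The second one gives the statements on critical points and on Palais--Smale sequences at once.

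The individual ingredients are not new. We take from \cite{NV} the map $G$ (up to a sign), the use of (inv) in the product rule, and the change of sign on $V_x^-$. Testing the multiplier equation along $V_x$ is classical for the Nehari manifold \cite{ambrosetti}; see \cite[Lemma 2.3 and Theorem 2.7]{CLXY} for a version with finitely many constraints and definite Hessian. The inequality above is an inf-sup condition, and it controls the multiplier as in Brezzi's theory of saddle point problems \cite{brezzi}.

\medskip

\textbf{Notations.} Inner products and norms are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ in every space, and $L^*$ is the Hilbert adjoint of $L$. If $\Neh$ is a submanifold, $\nabla_{\Neh}J(x)$ is the orthogonal projection of $\nabla J(x)$ onto $T_x\Neh$. A sequence $\{x_n\}$ along which $J$ converges is a Palais--Smale sequence of $J$ if $\nabla J(x_n)\to0$. It is one of $J|_{\Neh}$ if $x_n\in\Neh$ and $\nabla_{\Neh}J(x_n)\to0$.

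\section{Generalized Nehari manifolds}

\subsection{Independent constraints}

The only tool we need is the textbook fact that constraints with independent gradients define a manifold, whose normal space consists of the combinations of those gradients.

\begin{prop}\label{prop:manifold}
Let $Y$ be a Hilbert space, $G\in C^1(A,Y)$ and $\Neh=G^{-1}(0)$. Assume that for each $x\in\Neh$ there is $c>0$ such that $\|G'(x)^*y\|\geq c\|y\|$ for all $y\in Y$. Then $\Neh$ is a $C^1$-submanifold of $X$, and $(T_x\Neh)^\perp$ is the range of $G'(x)^*$.
\end{prop}

\begin{proof}
The range $R$ of $G'(x)^*$ is closed, hence equal to $(\ker G'(x))^\perp$. Since $G'(x)^*:Y\to R$ is an isomorphism, so is its adjoint $G'(x)|_R:R\to Y$. By the implicit function theorem, near $x$ the set $\Neh$ is a $C^1$ graph over $\ker G'(x)$, and is tangent to this subspace at $x$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}\label{sec:proof}

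Let $Y:=\Vb^+\times\Vb^-$, with $\|y\|^2=\|y^+\|^2+\|y^-\|^2$, and define
\[
\xi_y(x):=\sigma_x^+y^++\sigma_x^-y^-,\qquad
G(x):=\left((\sigma_x^+)^*\nabla J(x),\,(\sigma_x^-)^*\nabla J(x)\right).
\]
Each $\xi_y$ is a section of $V$, the map $G:A\to Y$ is $C^1$, and $\Neh=G^{-1}(0)$. Fix $x\in\Neh$ and write $n_y:=G'(x)^*y$. Differentiating $\langle G,y\rangle=\langle\nabla J,\xi_y\rangle$, we get
\begin{equation}\label{eq:product}
\langle n_y,u\rangle=J''(x)[u,\xi_y(x)]+\langle\nabla J(x),\xi_y'(x)[u]\rangle
\qquad\text{for all }u\in X.
\end{equation}
Set $v^\pm:=\sigma_x^\pm y^\pm$ and choose $u=v^+-v^-$, so that $u\in V_x$ and $\|u\|\leq\sqrt2\|y\|$. By (inv), the last term in \eqref{eq:product} vanishes. Hence, for any $z\in V_x^\perp$, the symmetry of $J''(x)$ and (coe) give
\[
\langle n_y-z,u\rangle=J''(x)[v^+-v^-,v^++v^-]
=J''(x)[v^+,v^+]-J''(x)[v^-,v^-]\geq\delta\|y\|^2.
\]
By the Cauchy--Schwarz inequality,
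\begin{equation}\label{eq:key}
\delta\|y\|\leq\sqrt2\,\|n_y-z\|\qquad\text{for all }y\in Y,\ z\in V_x^\perp.
\end{equation}

With $z=0$, this is the assumption of Proposition \ref{prop:manifold}. So $\Neh$ is a manifold, and $\nabla J(x)=\nabla_{\Neh}J(x)+n_y$ for some $y\in Y$.

With this $y$ and $z=\nabla J(x)$, inequality \eqref{eq:key} reads $\delta\|y\|\leq\sqrt2\,\|\nabla_{\Neh}J(x)\|$. Moreover $\|n_y\|\leq\sqrt2M(1+\|\nabla J(x)\|)\|y\|$, by \eqref{eq:product} and (bdd). Therefore
\[
\|\nabla J(x)\|\leq\|\nabla_{\Neh}J(x)\|+\|n_y\|
\leq\left(1+\frac{2M}{\delta}\bigl(1+\|\nabla J(x)\|\bigr)\right)\|\nabla_{\Neh}J(x)\|.
\]
Dividing by $1+\|\nabla J(x)\|$ we obtain \eqref{eq:main}. The last two assertions follow, because $t/(1+t)$ vanishes, or tends to $0$, only if $t\geq0$ does. \qed

\begin{rem}
In \cite{NV} constrained Palais--Smale sequences are described by the condition $J'(x_n)-\lambda_n\circ G'(x_n)\to0$, with $\lambda_n\in Y^*$. Since $G'(x_n)$ vanishes on $T_{x_n}\Neh$, this implies $\nabla_{\Neh}J(x_n)\to0$, so that such sequences are covered. Furthermore, if $V_x$ is closed and different from $\{0\}$ and $X$, as in \cite{NV}, then so is $T_x\Neh$. Indeed, by \eqref{eq:key}, the normal space is isomorphic to $Y\neq\{0\}$ and meets $V_x^\perp\neq\{0\}$ only at the origin.
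\end{rem}

\begin{rem}
The proof works point by point. Thus $\Neh$ is a natural constraint even if $\delta$ and $M$ depend on $x$, and for a given Palais--Smale sequence it is enough that they be uniform along that sequence.
\end{rem}

\section{The boundedness assumptions}\label{sec:examples}

We close with two examples, which play no role in the proof. In both of them $X=\R^2$, $x=(s,t)$ and $V_x^-=\{0\}$.

\begin{exa}[the bound on $J''$ is needed]
Let $A=\R^2$, $V_x^+=\R\times\{0\}$ with the constant trivialization, and
\[
J(s,t)=\tfrac12(s-t^2)^2+\sin t.
\]
Then (inv) holds, (coe) holds with $\delta=1$, and $\Neh=\{s=t^2\}$ has tangent vector $(2t,1)$. On $\Neh$ the gradient $\nabla J=(0,\cos t)$ is bounded. At the points of $\Neh$ with $t=2\pi n$ we have $J=0$ and $\|\nabla J\|=1$, while $\|\nabla_{\Neh}J\|=(1+4t^2)^{-1/2}\to0$.
\end{exa}

\begin{exa}[the bound on $\partial_x\sigma_x^\pm$ is needed]
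Let $A=\{0<\|x\|<1\}$, $V_x^+=\R x$, $\sigma_x^+\lambda=\lambda x/\|x\|$, and
\[
J(s,t)=t+\tfrac12s^2.
\]
Both $J'$ and $J''$ are bounded on $A$. Sections have the form $\xi(x)=a(x)x$, so that $\xi'(x)[x]\in\R x$ and (inv) holds. On $\Neh=A\cap\{t=-s^2\}$ we have $J''(x)[x,x]=s^2\geq\|x\|^2/2$, which is (coe). The vector $(1,-2s)$ is tangent to $\Neh$ and $\nabla J=(s,1)$, whence $\|\nabla_{\Neh}J\|\leq|s|$. As $s\to0$ along $\Neh$, both $J$ and $\nabla_{\Neh}J$ tend to $0$, although $\|\nabla J\|\geq1$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ambrosetti}
A.~Ambrosetti.
\newblock Critical points and nonlinear variational problems.
\newblock {\em M\'em. Soc. Math. France (N.S.)}, 49, 1992.

\bibitem{BS}
M.~S. Berger and M.~Schechter.
\newblock On the solvability of semilinear gradient operator equations.
\newblock {\em Advances in Math.}, 25(2):97--132, 1977.

\bibitem{BH}
G.~D. Birkhoff and M.~R. Hestenes.
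\newblock Natural isoperimetric conditions in the calculus of variations.
\newblock {\em Duke Math. J.}, 1(2):198--286, 1935.

\bibitem{brezzi}
F.~Brezzi.
\newblock On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers.
\newblock {\em RAIRO S\'er. Rouge}, 8(R-2):129--151, 1974.

\bibitem{CLXY}
Z.~Chen, W.~Liu, Z.~Xie, and W.~Yi.
\newblock Generalized Nehari manifold optimization for high-index saddle points with applications to indefinite elliptic problems.
\newblock arXiv:2612.14746, 2026.

\bibitem{lang}
S.~Lang.
\newblock {\em Fundamentals of Differential Geometry}, volume 191 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1999.

\bibitem{nehari}
Z.~Nehari.
\newblock On a class of nonlinear second-order differential equations.
\newblock {\em Trans. Amer. Math. Soc.}, 95:101--123, 1960.

\bibitem{NV}
B.~Noris and G.~Verzini.
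\newblock A remark on natural constraints in variational methods and an application to superlinear Schr\"odinger systems.
\newblock {\em J. Differential Equations}, 254(3):1529--1547, 2013.
\newblock We refer to the version arXiv:1112.3159.

\bibitem{pankov1}
A.~Pankov.
\newblock Periodic nonlinear Schr\"odinger equation with application to photonic crystals.
\newblock {\em Milan J. Math.}, 73:259--287, 2005.
\newblock We refer to the version arXiv:math/0404450.

\bibitem{pankov2}
A.~Pankov.
\newblock Gap solitons in almost periodic one-dimensional structures.
\newblock arXiv:1410.3287, 2014.

\bibitem{poincare}
H.~Poincar\'e.
\newblock Sur les lignes g\'eod\'esiques des surfaces convexes.
\newblock {\em Trans. Amer. Math. Soc.}, 6(3):237--274, 1905.

\bibitem{SW}
A.~Szulkin and T.~Weth.
\newblock Ground state solutions for some indefinite variational problems.
\newblock {\em J. Funct. Anal.}, 257(12):3802--3822, 2009.

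\end{thebibliography}

\end{document}
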